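\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dpt}{dp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lk}{lk}
\setlist[enumerate]{label=(\roman*)}

\title{Fellow-traveller constants and generating sets of Dyer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Dyer group has the falsification by fellow-traveller property (FFTP), and hence finitely many cone types, for its standard generating set. This solves a problem of Howarth. We determine the optimal constant up to a universal factor: it is comparable to the largest Coxeter number of a finite irreducible parabolic subgroup. More generally, a periagroup has the FFTP for a union of generating sets of its vertex groups if and only if each vertex group does. Finally, a Dyer group has the FFTP for every finite generating set if and only if it is hyperbolic or the direct product of a free abelian group and a finite group.
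\end{abstract}

\maketitle

\section{Introduction}

\textit{Dyer groups} interpolate between Coxeter groups and graph products of cyclic groups. Such a group $D=D(\GG,m,f)$ has one generator $x_v$ of order $f(v)$ for each vertex of a graph $\GG$, and one braid relation for each edge, whose length is given by $m$. Allowing arbitrary vertex groups in place of cyclic ones gives the \textit{periagroups} of Genevois \cite{Ge}. In both cases the labelled graph $(\GG,m)$ also defines a Coxeter group, which we call $W$.

A Cayley graph has the \textit{falsification by fellow-traveller property} (FFTP) of Neumann and Shapiro \cite{NS} if every non-geodesic path can be shortened while being moved a bounded distance. We write $\kappa(G,A)$ for the optimal bound (Definition \ref{def:kappa}). The property implies that there are finitely many cone types, and it depends on the generating set $A$. Noskov \cite{No} proved it for Coxeter groups and buildings, and Loeffler, Meier and Worthington \cite{LMW} showed that graph products preserve finiteness of the set of cone types.

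The closest earlier result is due to Howarth \cite{Ho}. Let $X_S$ be obtained from the standard generating set $X^{\pm1}$ by adding all non-trivial powers of the generators of finite order. She proves that $\kappa(D,X_S)\leq 2\tilde Q+2$, where $\tilde Q$ is a constant from the Parallel Wall Theorem, and leaves open whether $(D,X^{\pm1})$ has finitely many cone types. We answer this, and find the order of magnitude of the optimal constant. Let $h(W)$ be the largest Coxeter number of a finite irreducible standard parabolic subgroup of $W$, and let $h(D)$ be the maximum of $h(W)$ and the finite labels $f(v)$.

\begin{maintheorem}[Corollary \ref{cor:dyer}]\label{A}
Every Dyer group $D$ has the FFTP with respect to $X^{\pm1}$. Moreover,
\[
\tfrac14h(D)\leq\kappa(D,X^{\pm1})\leq216\,h(D),\qquad
\tfrac14h(W)\leq\kappa(D,X_S)\leq216\,h(W).
\]
\end{maintheorem}

In contrast, $\tilde Q$ is unbounded already among Coxeter groups with $h(W)=6$ (Remark \ref{rem:compare}). Theorem \ref{A} combines two results. Both involve the largest depth $q(W)$ of a \textit{super-elementary} root in the sense of Parkinson and Yau \cite{PY}. For a Dyer group, $q(W)\leq\tilde Q$.

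\begin{maintheorem}[Theorem \ref{thm:depth}]\label{B}
Every Coxeter group $W$ of finite rank satisfies $\frac14h(W)\leq q(W)+1\leq108\,h(W)$.
\end{maintheorem}

\begin{maintheorem}[Theorem \ref{thm:peria}]\label{C}
Let $\Pi$ be a periagroup whose vertex groups $G_v$ have finite generating sets $A_v$. Put $A=\bigcup_vA_v$ and $\kappa_0=\max_v\kappa(G_v,A_v)$. Then
\[
\max\{\kappa_0,\ q(W)+1\}\leq\kappa(\Pi,A)\leq\max\{\kappa_0,\ 2q(W)+2\}.
\]
In particular, $(\Pi,A)$ has the FFTP if and only if every $(G_v,A_v)$ does.
\end{maintheorem}

One may then hope to remove every restriction on the generating set, as is possible for hyperbolic groups and abelian groups \cite{AC,NS}. We decide exactly when this can be done.

\begin{maintheorem}[Theorem \ref{thm:all}]\label{D}
For a Dyer group $D$, the following are equivalent:
\begin{enumerate}
\item $D$ has the FFTP for every finite generating set;
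\item $D$ has finitely many cone types for every finite generating set;
\item $D$ is hyperbolic, or $D\cong\ZZ^n\times F$ with $F$ finite.
\end{enumerate}
\end{maintheorem}

Several ideas in the proofs come from earlier work. In Theorem \ref{B}, the description of supports as trees and the splitting of a root at a coefficient $1$ follow Brink's study of elementary roots \cite{Br}, and we use the classical unfolding of Coxeter diagrams as in \cite{Cr}. Shortening a path by reflecting it in a wall is Noskov's method, also used in \cite{Ho}. The generating sets in Theorem \ref{D} are modelled on Cannon's virtually abelian example, recorded in \cite[Section 4]{NS}.

Section \ref{sec:background} fixes the notation. Section \ref{sec:depth} concerns Coxeter groups only and proves Theorem \ref{B}. Theorems \ref{C} and \ref{A} are proved in Section \ref{sec:fftp}, and Theorem \ref{D} in Section \ref{sec:all}.

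\section{Background and preliminary notions}\label{sec:background}

\subsection{Coxeter groups and root systems}
Let $\GG$ be a finite simplicial graph with vertex set $V\neq\emptyset$ and integer edge labels $m(u,v)\geq2$. Put $m(u,v)=\infty$ if $u\neq v$ are not adjacent. The Coxeter group $W=W(\GG,m)$ is generated by involutions $s_v$, subject to $(s_us_v)^{m(u,v)}=1$ for each edge. We write $\ell$ for its length function and $W_J=\langle s_v\mid v\in J\rangle$. If $\ell(yy')=\ell(y)+\ell(y')$, then $y$ is a \textit{prefix} and $y'$ a \textit{suffix} of $yy'$. By Tits' theorem, two reduced words for the same element differ by braid moves, and braid moves turn any non-reduced word into one with two equal consecutive letters.

We normalise the form of the geometric representation by
\[
(\alpha_v,\alpha_v)=2,\qquad(\alpha_u,\alpha_v)=-a_{uv},\qquad a_{uv}=2\cos(\pi/m(u,v))\quad(u\neq v).
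\]
The reflection in a root $\beta$ is then $t_\beta\gamma=\gamma-(\gamma,\beta)\beta$. In the \textit{Coxeter diagram}, $u$ and $v$ are \textit{joined} when $a_{uv}>0$; we keep the word \textit{adjacent} for $\GG$. Let $\Phi^+$ be the set of positive roots, $\hgt$ the sum of the coefficients of a vector, and
\[
N(w)=\{\beta\in\Phi^+\mid w\beta<0\},\qquad
\dpt(\beta)=\min\{\ell(w)\mid w\beta\text{ is simple}\}.
\]
As in \cite{Ho}, simple roots have depth $0$.

\begin{proposition}\label{prop:roots}
Let $\beta\in\Phi^+$ and $w,y,y'\in W$.
\begin{enumerate}
\item $|N(w)|=\ell(w)$, and $\beta\in N(w)\iff\ell(wt_\beta)<\ell(w)$. A root that is a non-negative combination of elements of $N(w)$ lies in $N(w)$.
\item $\ell(yy')=\ell(y)+\ell(y')\iff N(y)\cap N(y'^{-1})=\emptyset\iff N(y')\subseteq N(yy')$.
\item $\ell(t_\beta)=2\dpt(\beta)+1$. If $\beta\neq\alpha_v$, then $\dpt(\beta)-\dpt(s_v\beta)\in\{0,\pm1\}$ is the sign of $(\beta,\alpha_v)$.
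\item The roots supported in $J$ form the root system $\Phi_J$ of $W_J$, and $N(w)\cap\Phi_J=N(w')$ for some $w'\in W_J$. Every finite subgroup of $W$ is conjugate into a finite $W_J$.
\item The coefficients of $\beta$ lie in $\{0,1\}\cup[\sqrt2,\infty)$.
\end{enumerate}
\end{proposition}

Items (i)--(iv) are standard \cite{BB,BH,Hu} and will be used without comment. For (v), see \cite[Section 2]{Br}. It holds in rank two, and the usual inductive proof that roots are positive or negative writes every coefficient as a sum of products of rank-two coefficients.

A positive root $\beta$ is \textit{elementary} if no other positive root lies in every $N(w)$ that contains $\beta$. There are finitely many such roots \cite{BH}, and their largest depth is the Parallel Wall constant of $W$.

\subsection{Dyer groups and periagroups}
\begin{definition}[\cite{Ge}]
Let $(G_v)_{v\in V}$ be non-trivial groups. Call $v$ \textit{thin} if $|G_v|=2$ and \textit{thick} otherwise, and assume that every edge of $\GG$ at a thick vertex has label $2$. The \textit{periagroup} $\Pi$ is the quotient of the free product of the $G_v$ by the relations $aba\cdots=bab\cdots$, with $m(u,v)$ factors on each side, for all edges $\{u,v\}$ and all non-trivial $a\in G_u$, $b\in G_v$. If each $G_v=\langle x_v\rangle$ is cyclic of order $f(v)\leq\infty$, then $\Pi$ is the \textit{Dyer group} $D(\GG,m,f)$, and $X=\{x_v\mid v\in V\}$.
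\end{definition}

Let $C\leq W$ be generated by the $s_v$ with $v$ thin, and let $\iota:C\to\Pi$ be the homomorphism sending $s_v$ to the generator of $G_v$. We write $\lk(z)$ for the set of vertices adjacent to $z$. If $z$ is thick, counting the letter $s_z$ modulo $2$ is a homomorphism on $W$, so $s_z$ is conjugate to no other $s_v$.

\subsection{Cone types and the FFTP}
Generating sets are finite, symmetric and do not contain $1$. For a word $w$, let $\overline w$ be the element it represents and $w(i)$ the element represented by its first $i$ letters, with $w(i)=\overline w$ once $i$ exceeds its length. Words $w,w'$ \textit{$k$-fellow travel} if $d(w(i),w'(i))\leq k$ for all integers $i\geq0$. If moreover $\overline{w'}=\overline w$ and $w'$ is shorter, then $w'$ is a \textit{$k$-shortening} of $w$.

\begin{definition}\label{def:kappa}
Let $\kappa(G,A)$ be the least integer $k\geq2$ such that every non-geodesic word over $A$ has a $k$-shortening, or $\infty$ if there is none. The pair $(G,A)$ has the \textit{FFTP} if $\kappa(G,A)<\infty$.
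\end{definition}

The \textit{cone type} of $g$ is $\{g'\in G:|gg'|=|g|+|g'|\}$. A pair with the FFTP has finitely many cone types \cite[Proposition 4.1]{NS}. A non-geodesic word is \textit{minimal} if all its proper subwords are geodesic. If it has length $n$, it represents an element of length $n-1$ or $n-2$.

\begin{lemma}\label{lem:minimal}
Let $k\geq2$. If every minimal non-geodesic word has a $k$-shortening, then $\kappa(G,A)\leq k$.
\end{lemma}
\begin{proof}
In a non-geodesic word, replace a minimal non-geodesic subword by a $k$-shortening. From the end of the new subword onwards, the new path is the old one shifted in time by at most $2$.
\end{proof}

\section{The depth of super-elementary roots}\label{sec:depth}

\begin{definition}[{\cite[Definition 7.1]{PY}}]
A positive root $\beta$ is \textit{super-elementary} if $N(g)\cap N(g')=\{\beta\}$ for some $g,g'\in W$.
\end{definition}

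Such roots are clearly elementary; let $q(W)$ be their largest depth. By Proposition \ref{prop:roots}(iv), a root of $W_J$ is super-elementary in $W_J$ if and only if it is so in $W$. This section proves the following.

\begin{theorem}[Theorem \ref{B}]\label{thm:depth}
We have $\frac14h(W)\leq q(W)+1\leq108\,h(W)$.
\end{theorem}

\subsection{Colouring the inversions of a reflection}

\begin{lemma}\label{lem:char}
A root $\beta$ is super-elementary if and only if $\beta=y^{-1}\alpha_u$, where $y$ is a prefix of an element $x$ such that $x\alpha_v=\alpha_u$, for some $u,v\in V$.
\end{lemma}
\begin{proof}
Suppose that $N(g)\cap N(g')=\{\beta\}$. There are suffixes $y$ of $g$ and $y'$ of $g'$ sending $\beta$ to simple roots $\alpha_u$ and $\alpha_v$. Then $N(y)\cap N(y')=\emptyset$, so $y$ is a prefix of $x=yy'^{-1}$.

Conversely, put $y'=x^{-1}y$. The root $\beta$ is positive because $N(y^{-1})\subseteq N(x^{-1})$. Finally, $N(s_uy)=N(y)\cup\{\beta\}$ and $N(s_vy')=N(y')\cup\{\beta\}$ meet only in $\beta$.
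\end{proof}

For a super-elementary root $\beta$, fix $u,v,y,y'$ as in this proof and put $\cN(\beta)=N(t_\beta)\setminus\{\beta\}$. The map $\gamma\mapsto\gamma^*=-t_\beta\gamma$ is an involution of $\cN(\beta)$. Since $\gamma+\gamma^*=(\gamma,\beta)\beta$, we have $(\gamma,\beta)>0$ on $\cN(\beta)$.

\begin{lemma}\label{lem:colour}
Let $\beta$ be super-elementary.
\begin{enumerate}
\item Each $\gamma\in\cN(\beta)$ lies in exactly one of $N(y)$ and $N(y')$. We call this set the \emph{colour} of $\gamma$.
\item If $\gamma_1,\dots,\gamma_k\in\cN(\beta)$ are pairwise orthogonal and have the same colour, then $\sum_i(\gamma_i,\beta)^2<4$. In particular, $0<(\gamma,\beta)<2$ for all $\gamma\in\cN(\beta)$.
\item If $\beta\neq\alpha_j$ and $(\beta,\alpha_j)>0$, then $\alpha_j\in\cN(\beta)$ and $s_j\beta$ is super-elementary.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $y\gamma^*=-s_uy\gamma$ and $y\gamma\neq\pm\alpha_u$. Hence $N(y)$ contains exactly one of $\gamma,\gamma^*$. So does $N(y')$, and these two sets are disjoint.

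(ii) By symmetry, let the colour be $N(y)$. Let $F$ consist of the roots $\gamma_i$ and $t_\beta\gamma_i$. By the proof of (i), all roots in $y'F$ are positive and all roots in $yF$ are negative. Put $b_i=(\gamma_i,\beta)$, $b=\sum b_i^2$ and
\[
\zeta=\sum_ib_i(\gamma_i+t_\beta\gamma_i)=2\sum_ib_i\gamma_i-b\beta .
\]
Then $(\zeta,t_\beta\gamma_i)=(\zeta,\gamma_i)=(4-b)b_i$. Suppose that $b\geq4$, so that $(\zeta,\mu)\leq0$ for all $\mu\in F$. Since $\hgt(y\zeta)<0$, there is a shortest $w\in W$ with $\hgt(wy'\zeta)<0$. Some $\mu\in F$ satisfies $wy'\mu<0$, so $w_1=wt_{y'\mu}$ is shorter than $w$. But $w_1y'\zeta=wy'\zeta-(\zeta,\mu)\,wy'\mu$ also has negative height, a contradiction.

(iii) The root $t_\beta\alpha_j=\alpha_j-(\beta,\alpha_j)\beta$ has a negative coefficient, so $\alpha_j\in\cN(\beta)$. Put $g=s_uy$ and $g'=s_vy'$. By (i), $\alpha_j$ lies in exactly one of $N(g),N(g')$, hence in exactly one of $N(gs_j),N(g's_j)$. As $s_j$ permutes the other positive roots, $N(gs_j)\cap N(g's_j)=\{s_j\beta\}$.
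\end{proof}

\subsection{Simply laced diagrams}

\begin{proposition}\label{prop:laced}
Suppose that $m(u,v)\in\{2,3\}$ for all $u\neq v$, and that induced paths in the Coxeter diagram have at most $L$ vertices. Then $q(W)\leq18L$.
\end{proposition}
\begin{proof}
Let $\beta$ be super-elementary. Products of roots are integers, so $(\gamma,\beta)=1$ and $\gamma^*=\beta-\gamma$ for all $\gamma\in\cN(\beta)$. Choose $z$ of length $\dpt(\beta)$ with $z\beta$ simple. It is a suffix of $t_\beta$, so $N(z)\subseteq\cN(\beta)$. We bound $|N(z)|$ using three claims.

\smallskip
\textit{Claim 1. Distinct $\gamma,\gamma'\in N(z)$ have product $0$ or $1$.}
Suppose that $\mu,\mu'\in\cN(\beta)$ have product $-k<0$. The root $\mu'+k\mu\in N(t_\beta)$ has product $1+k\geq2$ with $\beta$, so it equals $\beta$. Thus $k=1$ and $\mu+\mu'=\beta$. Consequently, $(\gamma,\gamma')<0$ would give $\beta\in N(z)$, while $(\gamma,\gamma')\geq2$ would give $(\gamma,\beta-\gamma')<0$ and so $\gamma=\gamma'$.

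\smallskip
\textit{Claim 2. Let $\gamma,\gamma',\eta,\eta'\in N(z)$ satisfy $(\gamma,\gamma')=(\eta,\eta')=0$, the other four products being $1$. Then $\gamma+\gamma'=\eta+\eta'$.}
The root $\sigma=t_\gamma t_{\gamma'}\beta=\beta-\gamma-\gamma'$ satisfies $z\sigma>0$. It is orthogonal to $\beta$, so $-\sigma\notin N(z)$, and therefore $\sigma>0$. Hence $\mu=t_\eta t_{\eta'}\sigma=\sigma+\eta+\eta'$ is a positive root, with $(\mu,\beta)=2$. Exchanging the two pairs shows that $2\beta-\mu=-t_\beta\mu$ is positive too. So $\mu\in N(t_\beta)$, which forces $\mu=\beta$.

\smallskip
\textit{Claim 3. If no two among $r$ elements of $N(z)$ are orthogonal, then $r\leq L$.}
Together with $\beta$, they form $r+1$ roots with pairwise products $1$. Their Gram matrix is positive definite. Their reflections preserve the lattice they span and fix its orthogonal complement, so they generate a finite group. After applying an element of $W$, these linearly independent roots therefore lie in a finite $\Phi_J$, and in a single irreducible component of it. That component has type $\mathsf A$, $\mathsf D$ or $\mathsf E$ and rank at least $r+1$, so its diagram contains an induced path with $r$ vertices.

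\smallskip
We conclude by a counting argument in the style of Wagon \cite{Wa}. Let $\Gamma$ be the set of elements of $N(z)$ of one colour, and let $\gamma_1,\dots,\gamma_k$ be a pairwise orthogonal family in $\Gamma$ of maximum size. By Lemma \ref{lem:colour}(ii), $k\leq3$. Let $\Gamma_i$ consist of the elements of $\Gamma$ orthogonal to all $\gamma_j$ with $j\neq i$. For $i<j$, let $\Gamma_{ij}$ consist of those having product $1$ with both $\gamma_i$ and $\gamma_j$. By Claim 1, these sets cover $\Gamma$.

By maximality of $k$, no two elements of $\Gamma_i$ are orthogonal, so $|\Gamma_i|\leq L$. By Claim 2, each element of $\Gamma_{ij}$ is orthogonal to at most one other, so $|\Gamma_{ij}|\leq2L$. Hence $|\Gamma|\leq9L$ and $\dpt(\beta)=|N(z)|\leq18L$.
\end{proof}

\subsection{Arbitrary diagrams}
Write $h=h(W)\geq2$. An edge of the Coxeter diagram is \textit{heavy} if its label is at least $4$.

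\begin{lemma}\label{lem:unfold}
Let $\beta$ be a super-elementary root whose support spans a tree $T$ in the Coxeter diagram, with finite labels and at most one heavy edge. Then $\dpt(\beta)\leq18(3h-5)$.
\end{lemma}
\begin{proof}
We work in $W_T$. A path in $T$ without heavy edges has at most $h-1$ vertices, since $\mathsf A_n$ has Coxeter number $n+1$. If $T$ has no heavy edge, we are done by Proposition \ref{prop:laced}.

Otherwise, let $\{i,j\}$ be the heavy edge and $n\leq h$ its label. Define a simply laced diagram $\tilde T$ on the pairs $(v,k)$ with $v\in T$ and $1\leq k\leq n-1$. Join $(u,k)$ to $(v,k)$ for each other edge $\{u,v\}$ of $T$, and join $(i,k)$ to $(j,k\pm1)$. Each of the two components of $\tilde T$ is a path with $n-1$ vertices, with a copy of one side of $T$ rooted at each vertex. Paths in $\tilde T$ thus have at most $(n-1)+2(h-2)\leq3h-5$ vertices.

Put $\tilde s_v=\prod_ks_{(v,k)}$, a product of commuting generators. The element $\tilde s_i\tilde s_j$ is a Coxeter element of $\mathsf A_{n-1}\times\mathsf A_{n-1}$, so it has order $n$. The other relations are clear, and we obtain a homomorphism $w\mapsto\tilde w$ to the Coxeter group of $\tilde T$. The linear map $\alpha_{(v,k)}\mapsto\sin(k\pi/n)\,\alpha_v$ is equivariant, because
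\[
\sin\tfrac{(k-1)\pi}n+\sin\tfrac{(k+1)\pi}n=a_{ij}\sin\tfrac{k\pi}n .
\]
Therefore $\tilde w\alpha_{(v,k)}$ has the sign of $w\alpha_v$, and by induction $\ell(\tilde w)=(n-1)\ell(w)$.

Write $\beta=y^{-1}\alpha_u$ with $x,y,u,v$ as in Lemma \ref{lem:char}. Then $\tilde y$ is a prefix of $\tilde x$. By equivariance, $\tilde x^{-1}\alpha_{(u,k)}$ is a positive root supported on the vertices $(v,l)$. No two of these are joined, so this root is simple. By Lemma \ref{lem:char}, the $n-1$ roots $\tilde y^{-1}\alpha_{(u,k)}$ are super-elementary. The product of their reflections is $\tilde t_\beta$, so Proposition \ref{prop:laced} gives
\[
(n-1)(2\dpt(\beta)+1)=\ell(\tilde t_\beta)\leq(n-1)\big(2\cdot18(3h-5)+1\big).\qedhere
\]
\end{proof}

A \textit{chain} to a positive root $\beta$ is a sequence of roots from a simple root $\alpha_o$ to $\beta$, in which each step applies some $s_i$ and increases the coefficient $c_i$ of $\alpha_i$. We say that the step \textit{fires} $i$. By Proposition \ref{prop:roots}(iii), chains exist and all have $\dpt(\beta)$ steps. If $\beta$ is super-elementary, Lemma \ref{lem:colour} shows that so is every root in a chain to $\beta$, and that each increase is less than $2$. In terms of the coefficients just before $i$ is fired, this reads
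\begin{equation}\label{eq:fire}
0<\Sigma_i-2c_i<2,\qquad\text{where }\Sigma_i=\sum_{j\neq i}a_{ij}c_j .
\end{equation}
The new coefficient is $\Sigma_i-c_i$. Every non-zero term of $\Sigma_i$ is at least $1$.

\begin{lemma}\label{lem:split}
The support of a super-elementary root $\beta$ spans a tree $T$ with finite labels and at most two heavy edges. If there are two, then $\dpt(\beta)=\dpt(\beta')+\dpt(\beta'')$ for super-elementary roots $\beta',\beta''$ whose supports each contain one heavy edge.
\end{lemma}
\begin{proof}
Fix a chain from $\alpha_o$ to $\beta$. When a vertex $j$ enters the support, $0<\Sigma_j<2$ by \eqref{eq:fire}. So $j$ is joined to exactly one earlier vertex $i$, its \textit{parent}, and it receives the coefficient $a_{ij}c_i<2$. Hence $T$ is a tree with finite labels.

If $\{i,j\}$ is heavy, then $c_i<\sqrt2$ at that moment, so $c_i=1$ by Proposition \ref{prop:roots}(v). A vertex with coefficient $1$ has not been fired since it entered. Unless it is $o$, it entered along an edge labelled $3$ while its parent had coefficient $1$. Let $T_0$ be the smallest subtree containing $o$ and all heavy edges. It follows that every vertex of $T_0\setminus\{o\}$ enters while its parent has coefficient $1$, and that the later endpoint of each heavy edge is a leaf of $T_0$. Call these endpoints the \textit{heavy leaves}.

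Before a vertex of $T_0\setminus\{o\}$ enters, no vertex joined to it has been fired, apart from the entry of its parent. Consecutive firings of distinct unjoined vertices can be exchanged without altering their effect. We may therefore move the entries of $T_0$ to the front of the chain. They lead to a super-elementary root $\beta_0$ with coefficient $a_{ij}$ at each heavy leaf $j$ and coefficient $1$ elsewhere on $T_0$. The simple roots of the heavy leaves are pairwise orthogonal, and $(\beta_0,\alpha_j)=a_{ij}\geq\sqrt2$. By Lemma \ref{lem:colour}, there is at most one of each colour.

Suppose that there are two heavy leaves $j,j'$, and let $P\neq\emptyset$ be the set of interior vertices of the path between them. We claim that, from $\beta_0$ onwards, the coefficients on $P$ lie in $\{1\}\cup[2,\infty)$ and at least one of them is $1$. It suffices to consider the firing of some $u\in P$ with $c_u=1$. Each of its two neighbours on the path contributes $1$ or at least $2$ to $\Sigma_u$, and a heavy leaf contributes at least $2$. By \eqref{eq:fire}, $2<\Sigma_u<4$. The first inequality forces $\Sigma_u\geq3$, so the new coefficient is at least $2$. The second shows that a neighbour of $u$ in $P$ has coefficient $1$. This proves the claim.

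Hence some $u\in P$ is never fired after $\beta_0$. We can also reach $\beta_0$ from $\alpha_u$, by firing the other vertices of $T_0$ once each in order of distance from $u$. This gives a chain from $\alpha_u$ to $\beta$ that never fires $u$. Its firings in the component of $T\setminus\{u\}$ containing $j$ commute with all the others. Let $\beta'$ and $\beta''$ be obtained from $\alpha_u$ by performing only the former and only the latter, respectively. Both lie on chains to $\beta$, so they are super-elementary, and they have the required supports and depths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Lemmas \ref{lem:unfold} and \ref{lem:split} give $q(W)\leq36(3h-5)$.

For the lower bound, let $W_J$ be finite and irreducible, with Coxeter number $h$ and longest element $w_0$. As observed in \cite{PY}, each positive root $\beta=y^{-1}\alpha_u$ of $W_J$ is super-elementary, since $N(s_uy)\cap N(w_0y)=\{\beta\}$. By irreducibility and the equality $|\Phi_J^+|=|J|h/2$, we have $\sum_{\beta\in\Phi_J^+}(\beta,\xi)^2=h(\xi,\xi)$ on the span of $\Phi_J$. Take $\xi=\frac12\sum_{\beta\in\Phi_J^+}\beta$, for which $(\beta,\xi)=\hgt(\beta)$. Then $\sum\hgt(\beta)^2=\frac h2\sum\hgt(\beta)$, so some $\beta$ has height at least $h/2$. By \eqref{eq:fire}, $\hgt(\beta)\leq1+2\dpt(\beta)$, whence $q(W)+1\geq h/4$.
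\end{proof}

\section{The FFTP for periagroups}\label{sec:fftp}

Let $\Pi$ be a periagroup, let $A_v$ generate $G_v$, and put $A=\bigcup_vA_v$, $\kappa_0=\max_v\kappa(G_v,A_v)$ and $q=q(W)$.

\subsection{Projecting to the Coxeter group}
A \textit{syllabic word} is a sequence $(g_1,\dots,g_n)$ with $g_i\in G_{v_i}\setminus\{1\}$. Its \textit{type} is the word $s_{v_1}\cdots s_{v_n}$ and its \textit{weight} is $\sum_i|g_i|_{A_{v_i}}$. It is \textit{reduced} if its type is. The next lemma is a form of the known solution to the word problem \cite{Ge,PS}. We include a short proof by van der Waerden's method.

\begin{lemma}\label{lem:nf}
Every $g\in\Pi$ is represented by a reduced syllabic word. Any such word has weight $|g|_A$, and the element $\delta(g)\in W$ represented by its type depends only on $g$. If $\delta(g)\in W_J$, then every geodesic word for $g$ has all its letters in $\bigcup_{v\in J}A_v$.
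\end{lemma}
\begin{proof}
Braid moves on the type lift to relations of $\Pi$ that preserve the weight. By Tits' theorem, we can reduce any syllabic word by such moves and by multiplying consecutive syllables from the same vertex group, deleting trivial products. The weight never increases, and it drops if a vertex disappears from the type. A word over $A$ is a syllabic word whose weight is its length. So it remains to show that $g$ determines the weight and the value of the type of a reduced word.

Consider the pairs $(x,\lambda)$, where $x\in W$ and $\lambda$ assigns to each conjugate $t$ of each $s_z$, $z$ thick, an element $\lambda(t)\in G_z$ that is non-trivial exactly when $\ell(tx)<\ell(x)$. Replacing $x$ by $xs_v$ changes the validity of this inequality only for $t=xs_vx^{-1}$. For thin $v$, let the generator of $G_v$ send $(x,\lambda)$ to $(xs_v,\lambda)$. For thick $z$, let $b\in G_z$ multiply $\lambda(xs_zx^{-1})$ on the right by $b$, and replace $x$ by whichever of $x,xs_z$ gives an admissible pair. The reflection $xs_zx^{-1}$ is unchanged when $x$ is replaced by $xs_u$ with $u\in\lk(z)\cup\{z\}$, so these rules define a right action of $\Pi$. A reduced word sends the trivial pair to $(x,\lambda)$, where $x$ is the value of its type and the non-trivial values of $\lambda$ are its thick syllables. This pair determines the weight.
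\end{proof}

Given $g\in\Pi$ and $v\in V$, lifting braid moves lets us write $g=g'b'$ with $b'\in G_v$ and $\ell(\delta(g')s_v)>\ell(\delta(g'))$. For such a $g'$,
\begin{equation}\label{eq:coset}
\delta(g'b)=\delta(g')s_v\quad\text{and}\quad|g'b|=|g'|+|b|_{A_v}\qquad\text{for all }b\in G_v\setminus\{1\}.
\end{equation}
The same holds on the left. In particular, $\delta$ is $1$-Lipschitz, and $\delta(w(i))$ is a prefix of $\delta(w(i+1))$ for every geodesic word $w$.

\begin{lemma}\label{lem:thick}
Let $x\in W$ satisfy $x\alpha_v=\alpha_u$, and let $z$ be thick.
\begin{enumerate}
\item If $z\in\{u,v\}$, then $u=v$ and $x\in W_{\lk(z)}$.
\item If $z\notin\{u,v\}$ and $ys_z$ is a prefix of $x$ with $\ell(ys_z)>\ell(y)$, then $y^{-1}s_uy\in W_{\lk(z)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $H=W_{\lk(z)}$. To a word in the generators of $W$, attach the list of cosets $pH$, where $p$ runs through the initial segments that immediately precede an occurrence of $s_z$. Braid moves preserve this list, since those involving $s_z$ merely commute it with a generator of $H$. If $\mathbf x$ is a reduced word for $x$, then $s_u\mathbf x$ and $\mathbf xs_v$ are reduced words for the same element, so their lists agree.

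In case (ii), choosing $\mathbf x$ to pass through $y$ and $ys_z$ gives $s_uyH=yH$. In case (i), $u=v=z$ because $s_u$ and $s_v$ are conjugate. If $(P_1,\dots,P_k)$ is the list of $\mathbf x$, then
\[
(H,s_zP_1,\dots,s_zP_k)=(P_1,\dots,P_k,xH).
\]
Hence $x\in s_z^kH$, and $k$ is even because $x\alpha_z=\alpha_z$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $u,v$ be thin, $a=\iota(s_u)$ and $b=\iota(s_v)$. Let $w$ be a geodesic word for an element $g$ with $\delta(g)\alpha_v=\alpha_u$. Then $\rho_i=\delta(w(i))^{-1}s_u\delta(w(i))$ lies in $C$ and $w(i)^{-1}aw(i)=\iota(\rho_i)$ for all $i$. Consequently, $agb=g$ and $|w(i)^{-1}aw(i)|\leq2q+1$.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Let the next letter lie in $A_z$. If $z$ is thin, then $\rho_{i+1}=s_z\rho_is_z$ and the step is immediate.

Let $z$ be thick. By \eqref{eq:coset}, $\delta(w(i+1))=ys_z$ and $\delta(w(i))\in\{y,ys_z\}$ for some $y$ with $\ell(ys_z)>\ell(y)$. By Lemma \ref{lem:thick}(ii), $y^{-1}s_uy$ lies in $W_{\lk(z)}$ and so commutes with $s_z$. Thus $\rho_{i+1}=\rho_i\in C\cap W_{\lk(z)}$. This intersection is generated by the $s_j$ with $j\in\lk(z)$ thin. So $\iota(\rho_i)$ commutes with $G_z$, which completes the step.

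The last $\rho_i$ is $s_v$, which gives $agb=g$. By Lemma \ref{lem:char}, each $\rho_i$ is the reflection in a super-elementary root, so $\ell(\rho_i)\leq2q+1$.
\end{proof}

\subsection{The FFTP}

\begin{theorem}[Theorem \ref{C}]\label{thm:peria}
We have $\max\{\kappa_0,q+1\}\leq\kappa(\Pi,A)\leq\max\{\kappa_0,2q+2\}$.
\end{theorem}
\begin{proof}
\textit{Upper bound.} Assume that $\kappa_0<\infty$. By Lemma \ref{lem:minimal}, it suffices to shorten a minimal non-geodesic word $awb$, where $a\in A_u$ and $b\in A_v$. Let $g=\overline w$. Decomposing as in \eqref{eq:coset}, first on the left and then on the right, write $g=a'g_0b'$ with $a'\in G_u$ and $b'\in G_v$, where $x=\delta(g_0)$ is shorter than both $s_ux$ and $xs_v$.

If $\ell(s_uxs_v)=\ell(x)+2$, then $|cg_0c'|=|c|+|g_0|+|c'|$ for all $c\in G_u$ and $c'\in G_v$. This gives $|agb|-|gb|=|ag|-|g|=1$, so $awb$ would be geodesic. Hence $x\alpha_v>0$ and $s_ux\alpha_v<0$, that is, $x\alpha_v=\alpha_u$.

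\smallskip
\textit{Case 1: $u$ and $v$ are thin.} Then $a'=b'=1$, because $aw$ and $wb$ are geodesic. By Lemma \ref{lem:thin}, $w$ and $awb$ represent the same element. For $1\leq i\leq|g|$, the distance between the two paths at time $i$ is $d(a\,w(i-1),w(i))\leq2q+2$. Afterwards it is at most $1$.

\smallskip
\textit{Case 2: $u$ or $v$ is thick.} By Lemma \ref{lem:thick}(i), $u=v$ and $x\in W_{\lk(v)}$. By Lemma \ref{lem:nf}, $awb$ is therefore a shuffle of a word $a_1\cdots a_n$ over $A_v$ with a word $w'$ over $\bigcup_{z\in\lk(v)}A_z$, and letters of the two kinds commute. As $aw$ and $wb$ are geodesic, so are $w'$, $a_1\cdots a_{n-1}$ and $a_2\cdots a_n$. By \eqref{eq:coset} with $g'=\overline{w'}$, the word $a_1\cdots a_n$ is not geodesic in $G_v$. It is thus minimal, and has a $\kappa_0$-shortening $b_1\cdots b_{n'}$ over $A_v$ with $n-n'\leq2$.

In $awb$, replace $a_j$ by $b_j$ for $j\leq n'$ and delete the remaining $a_j$. Until the first deleted letter, the two paths are at distance at most $\kappa_0$. Suppose that by time $i$ the old path has read $j>n'$ letters of $A_v$. It is then within $n-j$ of the position of the new path at time $i-(j-n')$. So the distance at time $i$ is at most $n-n'\leq2$.

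\smallskip
\textit{Lower bound.} Let $k=\kappa(\Pi,A)<\infty$. For thin $v$ we have $\kappa(G_v,A_v)=2$. Let $v$ be thick, and take a minimal non-geodesic word over $A_v$ representing $g$. A $k$-shortening of it over $A$ has at most $|g|+1$ letters. At least $|g|$ of them lie in $A_v$, since killing the other vertex groups retracts $\Pi$ onto $G_v$. A single letter outside $A_v$ would represent an element of $G_v$, contrary to Lemma \ref{lem:nf}. So the shortening is a word over $A_v$. As $G_v$ is isometrically embedded, Lemma \ref{lem:minimal} gives $\kappa(G_v,A_v)\leq k$.

Finally, suppose that $q\geq1$, and let $y^{-1}\alpha_u$ have depth $q$, with $x,y,u,v$ as in Lemma \ref{lem:char}. By Lemma \ref{lem:thick}(i), $u$ and $v$ are thin. Lift a reduced word for $x$ passing through $y$, letter by letter, to a geodesic word $w$ over $A$. With $a,b$ as in Lemma \ref{lem:thin}, the word $awb$ represents $\overline w$, so it has a $k$-shortening $w'$. The image of $w'$ under $\delta$ traces a path from $1$ to $x$ with at most $\ell(x)+1$ edges. By parity, this path is geodesic.

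The image of $awb$ passes through $s_uy$, so $d(s_uy,y_1)\leq k$ for some prefix $y_1$ of $x$. Now $(s_uy)^{-1}\alpha_u<0$ and $y_1^{-1}\alpha_u>0$. Hence a geodesic from $s_uy$ to $y_1$ contains an edge $\{e,s_ue\}$ with $d(s_uy,e)\leq k-1$. Therefore
\[
2q+1=d(s_uy,y)\leq d(s_uy,e)+1+d(s_ue,y)\leq2k-1.\qedhere
\]
\end{proof}

\begin{corollary}[Theorem \ref{A}]\label{cor:dyer}
For every Dyer group $D$,
\[
\tfrac14h(D)\leq\kappa(D,X^{\pm1})\leq216\,h(D),\qquad
\tfrac14h(W)\leq\kappa(D,X_S)\leq216\,h(W).
\]
In particular, $(D,X^{\pm1})$ has finitely many cone types.
\end{corollary}
\begin{proof}
We have $\kappa=2$ for $\ZZ$ with its standard generators, and for a finite group generated by all its non-trivial elements. Now let $\langle x\rangle$ have finite order $f$, with generating set $\{x^{\pm1}\}$. Its diameter gives $\kappa\leq\max\{2,f/2\}$. We also have $\kappa\geq f/4$. This is clear for $f\leq8$. For $f>8$ and $n=\lfloor f/2\rfloor+1$, the only shorter word for $x^n$ is $x^{n-f}$, and the two paths are at distance $2\lfloor f/4\rfloor$ at time $\lfloor f/4\rfloor$. Now apply Theorems \ref{thm:peria} and \ref{thm:depth}.
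\end{proof}

\begin{remark}\label{rem:compare}
(i) The constant $\tilde Q$ of \cite{Ho} is the largest depth of an elementary root in a Coxeter group containing $C$ as a standard parabolic subgroup. By Lemmas \ref{lem:thick}(i) and \ref{lem:thin}, every non-simple super-elementary root of $W$ is a root of $C$. It stays super-elementary in that group, so $q\leq\tilde Q$. Theorem \ref{thm:peria} thus contains the bound $\kappa(D,X_S)\leq2\tilde Q+2$.

(ii) If the Coxeter diagram is a simply laced star with $n\geq3$ leaves, then $h(W)=6$. The sum of the simple roots has depth $n$, and it is elementary because every step of a chain to it has size $1$; see \cite[Section 4.7]{BB}. So $\tilde Q\geq n$, while $\kappa$ stays bounded.

(iii) The upper bound of Theorem \ref{thm:peria} is attained for every value of $q$. The dihedral group of order $4n$ has $q=n-1$, and its Cayley graph is a $4n$-cycle, for which $\kappa=2n$. For graph products, $q=0$ and we get the exact value $\kappa(\Pi,A)=\kappa_0$.
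\end{remark}

\section{Arbitrary generating sets}\label{sec:all}

\subsection{Groups with a centre of finite index}
The following adapts the argument of Neumann and Shapiro for abelian groups \cite{NS}.

\begin{lemma}\label{lem:centre}
If the centre of $G$ has finite index $I$, then $G$ has the FFTP for every finite generating set.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the finite set of non-empty words of length at most $I$ that represent central elements. Read a word $w$ from left to right, erasing loops in the quotient by the centre as they close. This produces a word $w^\circ=\lambda_1\cdots\lambda_nu$ with the same length and value as $w$, where the $\lambda_j\in\Lambda$ are the erased loops and $u$ has length less than $I$. At any time, both paths are within $I$ of the product of the loops erased so far. So they $2I$-fellow travel.

For fixed $u$, whether $w^\circ$ is geodesic depends only on the vector in $\mathbb N^\Lambda$ counting the $\lambda_j$. The non-geodesic vectors form an upward closed set, which has finitely many minimal elements by Dickson's lemma. Hence there is a constant $R$ such that, if $w$ is not geodesic, some at most $R$ of the $\lambda_j$, followed by $u$, form a non-geodesic word $u'$. Delete these $\lambda_j$ from $w^\circ$ and replace $u$ by a geodesic word for $\overline{u'}$. The result is shorter and has the same value. While it reads the remaining $\lambda_j$, it is within $2RI$ of $w^\circ$. Afterwards, both paths are within $(R+1)I$ of their common endpoint. So $\kappa\leq2(R+2)I$.
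\end{proof}

\subsection{Producing infinitely many cone types}
Let $K$ be a normal subgroup of finite index in a finitely generated group $G$. Conjugation gives an action of $G/K$ on $E=H_1(K;\QQ)$. Fix an invariant rational inner product $\langle\cdot,\cdot\rangle$ on $E$, and write $[k]$ for the class of $k\in K$. There is a map $\tau:G\to E$ with
\[
\tau(gg')=\tau(g)+g\tau(g')\quad(g,g'\in G),\qquad\tau(k)=[k]\quad(k\in K).
\]
Indeed, take the average of $[gr\,r_g^{-1}]$, where $r$ runs over a set of coset representatives and $r_g$ is the representative of $grK$.

\begin{proposition}\label{prop:bad}
Suppose that the image of an abelian subgroup $B\leq K$ spans a plane $U\subseteq E$, and that some element of $G$ restricts on $U$ to neither $\mathrm{id}$ nor $-\mathrm{id}$. Then any generating set $A$ of $G$ can be enlarged, by three elements and their inverses, to one with infinitely many cone types.
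\end{proposition}
\begin{proof}
There are finitely many subspaces $\{\xi\in U\mid g\xi=\xi\}$ and $\{\xi\in U\mid g\xi=-\xi\}$. Choose $c\in B$ with $[c]$ outside all the proper ones. Then $g[c]=\pm[c]$ implies $g|_U=\pm\mathrm{id}$. In particular, some $t\in A$ satisfies $t[c]\neq\pm[c]$. Choose $e\in B$ with $[e]$ non-zero and orthogonal to $[c]$, and rescale so that $\|[c]\|=1$.

Take $\theta\in[0,1)$ such that $|\langle g[c],[c]\rangle|\leq\theta$ whenever $g[c]\neq\pm[c]$. Let $M$ bound $\|[e]\|$ and all $\|\tau(a)\|$ with $a\in A$, and fix an integer $P$ with $(1-\theta)P>2M$. Add to $A$ the following elements of $K$ and their inverses:
\[
p=c^P,\qquad r=c^Pe,\qquad s=t\,c^Pe^{-1}t^{-1}.
\]

Define the \textit{defect} of the edge from $g$ labelled $a$ to be
\[
P-\langle\tau(ga)-\tau(g),[c]\rangle=P-\langle g\tau(a),[c]\rangle .
\]
For $a\in A$, it is at least $P-M>P/2>M$. For a new letter, $g\tau(a)=\pm g'(P[c]+j[e])$ with $g'\in\{g,gt\}$ and $|j|\leq1$. If $g'[c]=\pm[c]$, then $g'[e]=\pm[e]$ and the defect is $0$ or $2P$. Otherwise it is at least $P-\theta P-M>M$. So every defect is $0$ or exceeds $M$.

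The word $w_{n,k}=t^{-1}s^nt\,r^k$ has length $n+k+2$ and represents $c^{P(n+k)}e^{k-n}$. If $k\geq n$, it is not geodesic, since $p^{2n}r^{k-n}$ represents the same element.

Conversely, suppose that a shorter word $w$ represents this element. Its total defect is at most $P$, so it has at most one letter from $A$. That letter lies in $K$, because $\overline w$ and all other letters do. Hence the whole path lies in $K$, which acts trivially on $E$, and the only letters of $w$ with defect $0$ are $p$ and $r$. Their classes have non-negative product with $[e]$. There are at most $P/M$ other letters, and their classes have norm at most $P+M$. Taking the product of $[\overline w]$ with $[e]$ gives
\[
n-k\leq R:=\frac{P(P+M)}{M\|[e]\|}.
\]

Thus $w_{n,k}$ is geodesic when $n-k>R$. For $n>R$, the cone type of $t^{-1}s^nt$ therefore contains $r^k$ if $k<n-R$. It does not contain $r^n$, which has length $n$ because all defects are non-negative. Values of $n$ differing by more than $R$ give different cone types.
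\end{proof}

\subsection{The classification}
For a Dyer group $D$, write $D_J=\langle x_v\mid v\in J\rangle$ and $V_\infty=f^{-1}(\infty)$. We need two known facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $D$ is not hyperbolic, it has a standard parabolic subgroup that is either an irreducible affine Coxeter group of rank at least $3$, or a product $D_I\times D_J$ of two infinite ones. This is Moussong's criterion, as extended in \cite[Theorem B]{SV}.
\item $D$ is virtually torsion-free, and each finitely generated abelian subgroup is a retract of a subgroup of finite index. Indeed, $D$ has finite index in a Coxeter group \cite[Theorem 2.8]{So}, which virtually embeds in a right-angled Coxeter group \cite{HW}. Groups with such an embedding have this retraction property by \cite[Proposition 1.5 and Corollary 1.6]{Mi}.
\end{enumerate}

\begin{theorem}[Theorem \ref{D}]\label{thm:all}
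If a Dyer group $D$ is hyperbolic or isomorphic to $\ZZ^n\times F$ with $F$ finite, then it has the FFTP for every finite generating set. Otherwise, every finite generating set is contained in one with infinitely many cone types.
\end{theorem}
\begin{proof}
The first assertion is well known for hyperbolic groups \cite{AC,NS}, and Lemma \ref{lem:centre} covers $\ZZ^n\times F$.

For the second, we verify the hypothesis of Proposition \ref{prop:bad}. Suppose that $\langle a,b\rangle\cong\ZZ^2$ is a subgroup of $D$. By (F2), it is a retract of a subgroup $K_0$ of finite index. Let $K\leq K_0$ be any normal subgroup of $D$ of finite index $k$. Then $[a^k]$ and $[b^k]$ span a plane $U$ in $H_1(K;\QQ)$. We choose $a,b,K$ so that some element of $D$ does not restrict to $\pm\mathrm{id}$ on $U$.

\smallskip
\textit{Case 1: $D$ has an irreducible affine standard parabolic subgroup of rank at least $3$.} Take a reflection in this subgroup, a non-trivial translation $a$ that it inverts, and a non-trivial translation $b$ that it centralises.

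\smallskip
\textit{Case 2: $D$ contains $D_I\times D_J$, with both factors infinite and $I\cap V_\infty=\emptyset$.} Take $a\in D_I$ and $b\in D_J$ of infinite order. The group $D_I$ fixes $[b^k]$. If it acted on $U$ by signs, it would also fix $[a^k]$. Then $g\mapsto\langle\tau(g),[a^k]\rangle$ would be a homomorphism $D_I\to\QQ$ not vanishing on $a^k$. This is impossible, as $D_I$ is generated by elements of finite order.

\smallskip
\textit{Case 3: there are adjacent $u,v\in V_\infty$ and a vertex $z\neq u$ not adjacent to $u$.} Take $a=x_u$ and $b=x_v$. We first find a finite $D$-set $\Omega$ on which $x_u$ acts trivially, with a point $\omega$ moved by $x_z$ and fixed by all other generators.

If $f(z)\neq2$, kill the other generators and let $\Omega$ be a non-trivial finite quotient of $\langle x_z\rangle$. If $f(z)=2$, map $D$ onto $C$ by killing the thick generators. The geometric representation of $C$ is defined over the ring $\mathcal O$ generated by the algebraic integers $a_{ij}$. Let $\Omega$ be the dual of its reduction over the finite non-zero ring $\mathcal O/3\mathcal O$, and let $\omega$ be the coordinate function of $\alpha_z$. The generators other than $s_z$ fix $\omega$, while $(s_z\omega)(\alpha_z)=-1\neq1$.

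Send $x_u$ to the basis vector $\mathbf e_\omega$ of $\QQ^\Omega$, and every other generator to its permutation of $\Omega$. This defines a homomorphism $D\to\QQ^\Omega\rtimes\mathrm{Sym}(\Omega)$, because the only relations involving $x_u$ are commutations with generators that fix $\omega$. Choose $K$ acting trivially on $\Omega$. The restriction $K\to\QQ^\Omega$ sends $a^k$ to $k\mathbf e_\omega$ and $x_za^kx_z^{-1}$ to $k\mathbf e_{x_z\omega}$. Hence $x_z[a^k]\neq\pm[a^k]$.

\smallskip
Finally, suppose that $D$ is not hyperbolic and that none of these cases occurs. By (F1) and the failure of Cases 1 and 2, there are adjacent $u,v\in V_\infty$. As Case 3 fails, $u$ is adjacent to all other vertices. Every other vertex of $V_\infty$ is then adjacent to $u$, hence also to all other vertices. So $D=\ZZ^{|V_\infty|}\times D_{V\setminus V_\infty}$, and the second factor is finite because Case 2 fails.
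\end{proof}

In particular, a Coxeter group has the FFTP for every finite generating set exactly when it is hyperbolic, and a right-angled Artin group exactly when it is free or free abelian.

We have not optimised the factors $\frac14$ and $216$ in Theorem \ref{A}, and their best values remain to be found.

\end{document}
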